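\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{A short construction of stable geodesic nets in convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H.\,Y.~Cheng proved that for each $n\ge2$, some positively curved convex hypersurface of $\R^{n+1}$ carries a stable bouquet of geodesic loops that contains no closed geodesic, and that all nearby metrics do too. We give a short, self-contained proof. The hypersurface is defined by one equation, and stability follows from the Taylor expansion of one explicit function of the basepoint. The conclusion holds on a $C^2$-open set of metrics.
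\end{abstract}

\section{Introduction}

This paper writes down a convex body around which a net can be tied so that it does not slip. The net is a \emph{geodesic bouquet}, a finite collection of geodesic loops with a common basepoint. A bouquet is \emph{stationary} if it is a critical point of the total length, and \emph{stable} if moreover the second variation is positive in every direction that does not just reparametrize it.

Stationary geodesic nets are plentiful. A.~Nabutovsky and R.~Rotman found short ones in every closed manifold \cite{NR}, and Y.~Liokumovich and B.~Staffa showed that their union is dense for a generic metric \cite{LS}. Stable ones are scarce in positive curvature. Round spheres have none, by the work of H.\,B.~Lawson and J.~Simons \cite{LawsonSimons}, and J.\,L.~Synge showed that an orientable, even-dimensional, positively curved manifold has no stable closed geodesic \cite{Synge}. Nevertheless, H.\,Y.~Cheng \cite{Cheng} found stable bouquets in convex hypersurfaces of every dimension. We give a simpler proof of that theorem, with the $C^2$ topology in place of the $C^\infty$ topology.

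\begin{theorem}[Main result]\label{thm:main}
Let $n\ge2$ and $k=\max\{n,3\}$. There is a smooth closed convex hypersurface $M_n\subset\R^{n+1}$ with positive sectional curvature that contains a stable geodesic bouquet with $k$ loops.

Every metric sufficiently close to that of $M_n$ in the $C^2$ topology also admits a stable geodesic bouquet with $k$ loops. All of these bouquets are embedded, and none contains a closed geodesic.
\end{theorem}

\subsection{The hypersurface and the $n=2$ case}

We will take $M_n$ to be the set of $(w,z)\in\R^n\times\R$ satisfying
\begin{equation}\label{eq:hypersurface}
z^2+\delta|w|^2+\sum_{\nu\in N}h\big(\ip{w,\nu}-20\big)=r^2 .
\end{equation}
Here $N$ is an explicit set of $2k$ unit vectors, $h$ is a smooth convex function that vanishes on a half-line, and $\delta>0$ is small.

For $\delta=0$ this hypersurface resembles a pillow, with a flat top and bottom joined by rounded sides. Wherever at most one term of the sum is nonzero, it is a cylinder over a plane curve. So it is already smooth and convex, and it is \emph{exactly flat} in the region that our loops will occupy. Each loop leaves the top, crosses one side, runs along the bottom, and returns over another side. It unfolds to the segment between two mirror images of its basepoint, so its length is given by a formula (see Figure~\ref{fig:unfold}). When $n=2$, the pillow is hexagonal, and the three loops are rotated copies of one another.

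\subsection{Relation to earlier work}

Two ideas come from \cite{Cheng}: to perturb a flat example, and to build that example from triangular billiard trajectories in a convex polytope. For $n=2$ our polytope is one of the hexagons used there.

The proof in \cite{Cheng} works on the singular double of the polytope. It tests stability with parallel defect operators, smooths the double by Gaussian convolution, and carries the bouquet to the smoothing using broken geodesics and Mather's theory of stable mappings. Cheng's later construction of stable closed geodesics and figure eights \cite{Cheng8} relies on the same smoothing arguments. None of these steps is needed here. Equation~\eqref{eq:hypersurface} removes the singular space, and hence the need to smooth it and control the resulting metrics. The length as a function of the basepoint then gives stationarity, stability and persistence together.

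The devices we use are familiar. Reflecting a point in two walls is Fej\'er's method for Fagnano's problem. Polytopes are rounded off by sums of convex functions of their face equations in, for example, \cite{Brendle,Bi}. A general persistence result for nondegenerate nets is due to Staffa \cite[Lemma~4.6]{Staffa}; we prove the special case that we need directly. Our proof uses only the implicit function theorem and textbook Riemannian geometry.

\subsection{Organizational structure}

Section~\ref{sec:def} contains the definitions. Section~\ref{sec:criterion} gives a criterion for the existence of stable bouquets in all nearby metrics. Section~\ref{sec:construction} constructs the hypersurface, verifies the criterion, and proves Theorem~\ref{thm:main}.

\section{Definitions for Geodesic Bouquets}\label{sec:def}

All metrics are smooth. A \emph{geodesic loop} based at $p$ is a nonconstant geodesic $\gamma:[0,1]\to M$ with $\gamma(0)=\gamma(1)=p$. Its \emph{outgoing vectors} are the unit vectors in the directions $\gamma'(0)$ and $-\gamma'(1)$. It has \emph{no conjugate points} if $d\exp_p$ is invertible at $s\gamma'(0)$ for all $s\in[0,1]$. This is the case if $M$ is flat along $\gamma$.

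A \emph{geodesic bouquet} consists of $k\ge2$ geodesic loops $\gamma_1,\dots,\gamma_k$ based at one point $p$. It is \emph{stationary} if its $2k$ outgoing vectors sum to zero. A \emph{variation} $H$ consists of piecewise smooth variations $H_i(t,s)$ of the loops $\gamma_i(s)$, with a common moving basepoint $\alpha(t)=H_i(t,0)=H_i(t,1)$. Write $V_i=\partial_tH_i|_{t=0}$, and let $\length_H(t)$ be the total length at time $t$. As in \cite{Cheng}, a stationary bouquet is \emph{stable} if $\length_H''(0)>0$ for every $H$, except when $\alpha'(0)=0$ and every $V_i$ is tangent to $\gamma_i$.

Following \cite{Cheng8}, a bouquet is \emph{simple} if it is an injective map of the wedge of $k$ circles, and \emph{irreducible} if no two of its outgoing vectors are parallel. Being both simple and irreducible is a $C^1$-open condition on the loops, since near $p$ the $2k$ ends lie in disjoint cones, and away from $p$ the loops are disjoint embedded arcs.

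A simple irreducible bouquet contains no closed geodesic. Indeed, removing $p$ leaves disjoint open arcs, so such a geodesic would pass through $p$. Two outgoing vectors would then be opposite.

\section{A Criterion for Stable Geodesic Bouquets}\label{sec:criterion}

A loop without conjugate points follows its basepoint when that point is moved. This reduces stability to a question about a function of $n$ variables.

\begin{proposition}\label{prop:criterion}
Let $(M,g_0)$ be a closed Riemannian manifold and let $p\in M$. For $q$ near $p$, let $\gamma_{1,q},\dots,\gamma_{k,q}$ be geodesic loops based at $q$ that depend smoothly on $q$. Suppose that
\begin{enumerate}
\item[(a)] the loops $\gamma_{i,p}$ have no conjugate points, and
\item[(b)] $L(q)=\sum_i\length(\gamma_{i,q})$ has a critical point at $p$ with positive definite Hessian.
\end{enumerate}
Then every metric $g$ sufficiently $C^2$-close to $g_0$ admits a stable geodesic bouquet with $k$ loops. As $g\to g_0$, these loops converge in $C^1$ to the loops $\gamma_{i,p}$.
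\end{proposition}

\begin{proof}
\emph{The loops.} The geodesic equation involves only the metric and its first derivatives. So as $g\to g_0$ in $C^2$, the geodesic flows converge in $C^1$ on compact sets. By (a), the implicit function theorem, with $g$ as a parameter, solves the equation $\exp^g_q(v)=q$ for $v$ near $\gamma_{i,p}'(0)$. This gives a closed coordinate ball $B$ about $p$ and, for $g$ near $g_0$ and $q\in B$, $g$-geodesic loops $\gamma^g_{i,q}$ based at $q$. They depend smoothly on $q$, and $\gamma^{g_0}_{i,q}=\gamma_{i,q}$. Their initial and final velocities, as functions of $q$, converge in $C^1(B)$ as $g\to g_0$. Condition (a) is open, so we may assume that none of these loops has conjugate points.

\emph{Stationarity.} Let $L_g(q)=\sum_i\length_g(\gamma^g_{i,q})$. By the first variation formula, the $g$-gradient of $L_g$ at $q$ is minus the sum of the $2k$ outgoing vectors. Hence $dL_g\to dL$ in $C^1(B)$. By (b) and the implicit function theorem, $L_g$ has a critical point $p_g$ with positive definite Hessian, and $p_g\to p$. The loops $\gamma_i=\gamma^g_{i,p_g}$ therefore form a stationary bouquet, and they converge as claimed.

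\emph{Stability.} Let $H$ be a variation of this bouquet, and put $v=\alpha'(0)$. Let $\perp$ denote the component normal to $\gamma_i$, and let
\[
I_i(U,W)=\frac1{\length_g(\gamma_i)}\int_0^1\ip{\nabla_sU,\nabla_sW}-\ip{R(U,\gamma_i')\gamma_i',W}\,ds
\]
be the index form. In the second variation formula, the boundary terms add up to minus the inner product of $\nabla_t\alpha'(0)$ with the sum of the outgoing vectors, which is zero. Thus
\[
\length_H''(0)=\sum_iI_i(V_i^\perp,V_i^\perp).
\]
Apply this also to the variation $t\mapsto(\gamma^g_{i,\alpha(t)})_i$, whose length is $L_g(\alpha(t))$. Its variation fields $J_i$ are Jacobi fields that depend linearly on $v$, and $\sum_iI_i(J_i^\perp,J_i^\perp)=\Hess L_g(v,v)$. The field $W_i=V_i^\perp-J_i^\perp$ vanishes at both ends, so integration by parts gives $I_i(J_i^\perp,W_i)=0$. Therefore
\[
\length_H''(0)=\Hess L_g(v,v)+\sum_iI_i(W_i,W_i).
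\]
Along a geodesic with no conjugate points, the index form is positive definite on piecewise smooth normal fields that vanish at both ends \cite[Chapter~10, Lemma~2.2]{doCarmo}. So the right side is positive unless $v=0$ and every $W_i=0$. In that case every $J_i=0$, and so every $V_i^\perp=0$.
\end{proof}

\section{Constructing Stable Geodesic Bouquets}\label{sec:construction}

\subsection{The walls}

Fix $n\ge2$ and $k=\max\{n,3\}$. For $1\le i\le k$, define orthonormal pairs $x_i,y_i\in\R^n$ by
\begin{align*}
x_i&=(e_i-e_{i+1})/\sqrt2, & y_i&=e_{i+2} &&\text{if $n\ge3$, with indices modulo $n$;}\\
x_i&=\big(\cos\tfrac{2\pi i}3,\ \sin\tfrac{2\pi i}3\big), & y_i&=\big({-\sin\tfrac{2\pi i}3},\ \cos\tfrac{2\pi i}3\big) &&\text{if $n=2$.}
\end{align*}
In both cases,
\begin{equation}\label{eq:vectors}
\sum_ix_i=0,\qquad \text{the $y_i$ span $\R^n$},\qquad -\tfrac12\le\ip{x_i,x_j}\le0\quad(i\ne j).
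\end{equation}
Let $N$ consist of the unit vectors $\nu_i^\pm=(3x_i\pm4y_i)/5$. They span $\R^n$ and sum to zero. We call the hyperplanes $\ip{w,\nu}=20$, for $\nu\in N$, the \emph{walls}.

Let $\beta_i^\pm$ be the broken line from $24x_i$ to $24x_i\pm7y_i$ to $0$. Its corner lies on the wall of $\nu_i^\pm$. It stays well away from the other walls:
\begin{equation}\label{eq:clearance}
\ip{w,\nu}<18\qquad\text{for all $w\in\beta_i^\pm$ and $\nu\in N\setminus\{\nu_i^\pm\}$.}
\end{equation}
It suffices to check the three vertices. For $\nu=\nu_i^\mp$ the values are $72/5$, $44/5$ and $0$. For $j\neq i$ and $|t|\le7$,
\[
\ip{24x_i+ty_i,\ 3x_j\pm4y_j}\le72\ip{x_i,x_j}+96|\ip{x_i,y_j}|+21|\ip{y_i,x_j}|+28|\ip{y_i,y_j}|.
\]
The right side is at most $117/\sqrt2$ if $n\ge3$, and equals $-36+117\sqrt3/2+14$ if $n=2$. Both numbers are less than $90$, which proves \eqref{eq:clearance}.

\subsection{The hypersurfaces}

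Let $h_0(t)=te^{-1/t}$ for $t>0$ and $h_0(t)=0$ for $t\le0$. This function is smooth and convex. The smooth curve $z^2+h_0(t)=1$ is U-shaped: it consists of the two half-lines $\{t\le0,\ z=\pm1\}$ and an arc in $\{t>0\}$ joining their ends. Choose $r>0$ so that dilation by $r$ gives this arc length $2$, and put $h(t)=r^2h_0((t+1)/r)$. Then $h$ vanishes exactly on $(-\infty,-1]$.

The curve $z^2+h(t)=r^2$ is a translate of the dilated curve. It has a unit speed parametrization $(t,z)=(a(\sigma),b(\sigma))$ with
\begin{equation}\label{eq:profile}
(a,b)=(\sigma,-r)\ \text{ for }\sigma\le-1,\qquad (a,b)=(-\sigma,r)\ \text{ for }\sigma\ge1,\qquad -1<a\le-|\sigma|\ \text{ for }|\sigma|<1.
\end{equation}
The last inequality holds because $a$ is $1$-Lipschitz and $a(\pm1)=-1$.

For $\delta\ge0$, let $F_\delta(w,z)$ be the left side of \eqref{eq:hypersurface}, and let $\Sigma_\delta=F_\delta^{-1}(r^2)$.

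\begin{lemma}\label{lem:convex}
Each $\Sigma_\delta$ is a smooth closed convex hypersurface. Radial projection identifies it with $S^n$, and the induced metrics $g_\delta$ on $S^n$ depend smoothly on $\delta\ge0$. For $\delta>0$, the sectional curvature is positive.
\end{lemma}

\begin{proof}
The function $F_\delta$ is smooth and convex, and vanishes at the origin. Since $N$ spans $\R^n$ and sums to zero, $\max_\nu\ip{w,\nu}\ge c|w|$ for some $c>0$. So $F_\delta$ tends to infinity at infinity, and $\Sigma_\delta$ bounds a convex body with the origin in its interior. At $\xi\in\Sigma_\delta$, convexity gives $\ip{\nabla F_\delta(\xi),\xi}\ge F_\delta(\xi)-F_\delta(0)>0$. By the implicit function theorem, $\Sigma_\delta$ is the radial graph of a function on $S^n$ that is smooth jointly in the point and in $\delta$.

For $\delta>0$, the Hessian of $F_\delta$ is positive definite. Hence so is the second fundamental form, which is the restriction of $\Hess F_\delta/|\nabla F_\delta|$ to the tangent space. The Gauss equation then gives positive sectional curvature.
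\end{proof}

\subsection{Geodesic loops from folded segments}

Near $p=(0,r)$, the hypersurface $\Sigma_0$ coincides with the hyperplane $z=r$. Let $\rho_i^\pm$ be the reflection of $\R^n$ in the wall of $\nu_i^\pm$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.12]
\draw[gray] (-25,0) -- (0,33.333) -- (25,0);
\draw[dashed] (-32,24) -- (32,24);
\draw[very thick] (0,0) -- (7,24) -- (-7,24) -- cycle;
\fill (0,0) circle (0.6) node[below] {$0$};
\fill (0,24) circle (0.6) node[above] {$24x_i$};
\fill (32,24) circle (0.6) node[above] {$\rho_i^+(0)$};
\fill (-32,24) circle (0.6) node[above] {$\rho_i^-(0)$};
\node[right] at (22,6) {wall of $\nu_i^+$};
\node[left] at (-22,6) {wall of $\nu_i^-$};
\node at (7,11) {$\beta_i^+$};
\node at (-7,11) {$\beta_i^-$};
\end{tikzpicture}
\caption{The plane spanned by $y_i$ (horizontal) and $x_i$ (vertical). Folding the dashed segment at the two walls gives the triangle $\beta_i^-\cup\beta_i^+$.}
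\label{fig:unfold}
\end{figure}

\begin{lemma}\label{lem:loops}
For $q\in\R^n$ near $0$ and $1\le i\le k$, there is a geodesic loop $\gamma_{i,q}$ in $\Sigma_0$ based at $(q,r)$, depending smoothly on $q$, with
\[
\length(\gamma_{i,q})=|\rho_i^+(q)-\rho_i^-(q)|.
\]
The metric is flat along these loops, and the bouquet $\gamma_{1,0},\dots,\gamma_{k,0}$ is simple and irreducible.
\end{lemma}

\begin{proof}
Fix $i$ and drop it from the notation. Define $\Phi^\pm:\R^n\to\R^{n+1}$ by
\[
\Phi^\pm(w)=\big(w+(a(\sigma)-\sigma)\nu^\pm,\ b(\sigma)\big),\qquad\text{where }\sigma=\ip{w,\nu^\pm}-20.
\]
This map bends each line parallel to $\nu^\pm$ into a copy of the U-shaped curve, at unit speed, and leaves the orthogonal directions alone. It is therefore an isometry from $\R^n$ onto the cylinder
\[
Z^\pm=\{(w,z):z^2+h(\ip{w,\nu^\pm}-20)=r^2\}.
\]
By \eqref{eq:profile},
\begin{equation}\label{eq:sheets}
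\Phi^\pm(w)=(w,-r)\ \text{ if }\sigma\le-1,\qquad \Phi^\pm(w)=(\rho^\pm(w),r)\ \text{ if }\sigma\ge1.
\end{equation}
Also $|a(\sigma)+|\sigma||\le1$ for all $\sigma$. So the $\R^n$-component of $\Phi^\pm(w)$ is always within distance $1$ of the \emph{folded point} $w-(\sigma+|\sigma|)\nu^\pm$, which is $w$ if $\sigma\le0$ and $\rho^\pm(w)$ if $\sigma\ge0$.

Let $S$ be the segment joining the two points $\rho^\pm(0)=24x\pm32y$, with halves $S^\pm=\{24x\pm ty:0\le t\le32\}$. On $S^\pm$ we have $\sigma=\frac45(t-7)$, so folding takes $S^\pm$ to $\beta^\pm$. Hence \eqref{eq:clearance} shows that $\Phi^\pm(S^\pm)$ lies in the open set
\[
O^\pm=\{(w,z):\ip{w,\nu}<19\text{ for all }\nu\in N\setminus\{\nu^\pm\}\}.
\]
In $O^\pm$, every term of the sum in \eqref{eq:hypersurface} vanishes except possibly that of $\nu^\pm$. So $\Sigma_0\cap O^\pm=Z^\pm\cap O^\pm$, and $\Phi^\pm$ maps a neighbourhood of $S^\pm$ isometrically into $\Sigma_0$.

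Near the midpoint $24x$, both maps equal $w\mapsto(w,-r)$, by \eqref{eq:sheets}. They therefore join to form a local isometry $\Psi$ from a thin neighbourhood of $S$ into $\Sigma_0$. Near the endpoint $\rho^\pm(0)$ we have $\Psi(w)=(\rho^\pm(w),r)$. So for small $q$, the image under $\Psi$ of the segment from $\rho^-(q)$ to $\rho^+(q)$ is a geodesic loop based at $(q,r)$. This is $\gamma_{i,q}$. Its length is as stated, and the metric is flat along it.

It remains to consider $q=0$. Each half-loop $\Phi^\pm(S^\pm)$ is an embedded arc. Its part with $|\sigma|<1$ satisfies $\ip{w,\nu^\pm}>19$ by \eqref{eq:profile}, so it misses the other $2k-1$ half-loops, on which $\ip{w,\nu^\pm}<19$. The rest consists of two straight pieces: one at height $-r$ over the first segment of $\beta^\pm$, and one at height $r$ over the second. Thus the two halves of one loop meet only at their ends. The triangle $\beta_i^-\cup\beta_i^+$ lies within angle $\arcsin(7/25)<\pi/6$ of $x_i$, while the lines $\R x_i$ make angles of at least $\pi/3$ with one another, by \eqref{eq:vectors}. So different loops meet only at $p$, and no two of the outgoing vectors $(24x_i\pm7y_i)/25$ are parallel.
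\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:criterion} to the loops of Lemma~\ref{lem:loops}. Condition (a) holds by flatness. For (b), substitute $\nu_i^\pm=(3x_i\pm4y_i)/5$ into $\rho_i^\pm(q)=q+2(20-\ip{q,\nu_i^\pm})\nu_i^\pm$. With $\kappa=48/25$, this gives
\[
\rho_i^+(q)-\rho_i^-(q)=\big(64-\kappa\ip{q,x_i}\big)\,y_i-\kappa\ip{q,y_i}\,x_i .
\]
The total length is therefore
\[
L(q)=\sum_i\sqrt{\big(64-\kappa\ip{q,x_i}\big)^2+\kappa^2\ip{q,y_i}^2}
=64k-\kappa\Big\langle q,\sum_ix_i\Big\rangle+\frac{\kappa^2}{128}\sum_i\ip{q,y_i}^2+O(|q|^3).
\]
The linear term vanishes because the $x_i$ sum to zero. The quadratic term is positive definite because the $y_i$ span $\R^n$. This proves (b).

Hence there is a $C^2$-open neighbourhood $\mathcal U$ of $g_0$ in which every metric admits a stable geodesic bouquet with $k$ loops. After shrinking $\mathcal U$, these bouquets are simple and irreducible, so they contain no closed geodesic. By Lemma~\ref{lem:convex}, we can choose $\delta>0$ with $g_\delta\in\mathcal U$. Then $M_n=\Sigma_\delta$ is a convex hypersurface with positive sectional curvature, and $\mathcal U$ is a neighbourhood of its metric.
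\end{proof}

\begin{thebibliography}{99}

\bibitem{NR} A.~Nabutovsky and R.~Rotman. Shapes of geodesic nets. \emph{Geom. Topol.} 11 (2007), 1225--1254.

\bibitem{LS} Y.~Liokumovich and B.~Staffa. Generic density of geodesic nets. \emph{Selecta Math. (N.S.)} 30 (2024), Art.~14.

\bibitem{LawsonSimons} H.\,B.~Lawson Jr. and J.~Simons. On stable currents and their application to global problems in real and complex geometry. \emph{Ann. of Math.} 98 (1973), 427--450.

\bibitem{Synge} J.\,L.~Synge. On the connectivity of spaces of positive curvature. \emph{Quart. J. Math.} 7 (1936), 316--320.

\bibitem{Cheng} H.\,Y.~Cheng. Stable geodesic nets in convex hypersurfaces. \emph{J. Geom. Anal.} 34 (2024). arXiv:2109.09377.

\bibitem{Cheng8} H.\,Y.~Cheng. Stable closed geodesics and stable figure eights in convex hypersurfaces. arXiv:2203.07166.

\bibitem{Brendle} S.~Brendle. Scalar curvature rigidity of convex polytopes. \emph{Invent. Math.} 235 (2024), 669--708.

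\bibitem{Bi} Y.~Bi. Dihedral rigidity for convex polytopes by smooth approximation. arXiv:2608.06320.

\bibitem{Staffa} B.~Staffa. Bumpy metrics theorem for geodesic nets. arXiv:2107.12446.

\bibitem{doCarmo} M.\,P.~do~Carmo. \emph{Riemannian Geometry}. Birkh\"auser, 1992.

\end{thebibliography}

\end{document}
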